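# Angular momentum transfer and the optimal frequency of a rotating paddle in a two-dimensional binary Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the angular momentum that a rotating paddle transfers to a trapped two-dimensional binary Bose-Einstein condensate. Simulations have located its maximum at the frequency where the paddle tip moves with the sound velocity. Working with the full coupled Gross-Pitaevskii equations, we prove that this is not a general rule, and we find the law that replaces it for strong paddles. For a paddle of finite extent, height $V_0$ and frequency $\Omega$, the time-averaged angular momentum is bounded above and below by constant multiples of $\min(\Omega,V_0/\Omega)$ once $\Omega$ and $V_0$ are large. The optimal tip velocity therefore scales as $\sqrt{V_0/m}$, and the gain over sonic stirring grows as $\sqrt{V_0}$. For mass ratios below $3+2\sqrt2$ the same optimum holds for the angular momentum retained after the paddle is removed. The high-frequency tail of this quantity is $W/\Omega$, where $W$ is an explicit integral of the initial density. For the Gaussian paddle used in the simulations, the exponent of the optimal velocity lies between $0.496$ and $0.504$. No linearization is used, so the results cover flows with vortices and turbulence.

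## I. Introduction

Laser stirring is a standard way to inject circulation into a Bose-Einstein condensate (BEC) and to prepare two-dimensional quantum turbulence [1]. Elongated paddles are particularly useful, since they produce clusters of like-signed vortices [2,3]. A basic design question is how fast a paddle should turn in order to transfer the most angular momentum.

Das, Mukherjee and Majumder [4] addressed this question by simulating a $^{133}$Cs–$^{87}$Rb mixture in which a Gaussian paddle acts on one species. They found a peak at three to four times the trap frequency, fitted the response with a skewed normal distribution, and identified the peak with equality of the tip and sound velocities. Their paddle height was fixed at ten times the chemical potential $\mu_{\rm A}$. In the Thomas-Fermi regime this makes $\sqrt{V_0/m}$ a fixed multiple of the sound velocity, so those data cannot separate the two scales.

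Other work hints that the height matters. Raman *et al.* [5] observed that heating falls when a stirrer is fast enough to be time-averaged. Kiehn *et al.* [6] found numerically that the maximum heating by an oscillating beam moves to higher velocity as the beam is strengthened. On the analytical side, the relation between absorbed energy and angular momentum is well known [7]. The torque has been estimated heuristically for a strong stirrer [8] and computed in Bogoliubov theory for a circling impurity [9].

The closest rigorous results concern the linear Schrödinger equation. They show that the kinetic energy stays bounded for certain repulsive or rotating potentials [10,11], and that a fixed, rapidly rotating potential acts through its angular average [12]. Locating the optimum requires more, because the height and the frequency must grow together in an interacting system. We know of no earlier result in that regime.

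Here we obtain upper and lower bounds that match in both parameters. Our tools are the Morawetz multiplier method [13], Kapitza averaging [14], and the bilinear virial method of Planchon and Vega [15] and of Colliander, Grillakis and Tzirakis [16]. The last of these was applied to mixtures of equal masses in Ref. [17], and we adapt it to unequal masses.

Section II sets up the model, Sec. III states the results and derives the optimal frequency, and Sec. IV proves the underlying estimates. We conclude in Sec. V. Appendix A treats the interspecies force and Appendix B the initial state.

## II. Gross-Pitaevskii equation

We use the single-paddle model of Ref. [4] on the whole plane. Species A and B have the same trap frequency $\omega$. The units of length, time and mass are the paddle half-length $a$, $1/\omega$ and the atomic mass of species A. The Gross-Pitaevskii (GP) equations are

$$
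\mathrm ih\,\partial_t\psi_i=\Big[-\frac{h^2}{2m_i}\Delta+\frac{m_ir^2}{2}+\sum_jg_{ij}n_j+\delta_{i\rm A}\,s(t)V\Big]\psi_i ,
\tag{1}
$$

where $n_i=|\psi_i|^2$, $m_{\rm A}=1$, and $m_{\rm B}=\kappa$ is the mass ratio. We normalize $\int n_{\rm A}=1$ and $\int n_{\rm B}=N_{\rm B}/N_{\rm A}$. The couplings satisfy $g_{ij}=g_{ji}\ge0$, and $h\le1$ is Planck's constant $\hbar$ in these units. Reference [4] has $\kappa\simeq0.65$ and $h\simeq0.16$.

The paddle turns with frequency $\Omega=\omega_p/\omega>0$, which is also its tip velocity. In co-rotating coordinates $(x',y')$,

$$
V=V_0f(q),\qquad q=x'^2+y'^2/\eta^2,\qquad 0<\eta<1,\quad V_0\ge2 .
\tag{2}
$$

We consider two profiles.

- The *Gaussian paddle* of Ref. [4] has $f(q)=e^{-q}$. For it we set $R=\sqrt{2\ln V_0}$.
- A *finite paddle* has a smooth $f$ with $f(0)=1$, $f'<0$ on $(0,1)$, and $f=0$ for $q\ge1$. For it we set $R=1$.

The envelope $s(t)$ equals 1 until $t=\tau$ and then falls linearly to zero at $t_f=\tau+\Delta\tau$. The initial state is any ground state in the presence of the stationary paddle, with $\psi_i>0$ and energy $E_0$.

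The defocusing cubic equation in two dimensions is globally well posed in the energy space when the potential and its time derivative are smooth and at most quadratic [18]. The same Strichartz and energy argument applies componentwise to Eq. (1), and smoothness and rapid decay persist. This justifies the integrations by parts below.

Define

$$
\mathbf j_i=h\,\mathrm{Im}(\psi_i^*\nabla\psi_i),\qquad
\mathsf T_i=\frac{h^2}{m_i}\mathrm{Re}(\nabla\psi_i^*\otimes\nabla\psi_i),\qquad
P=\frac12\sum_{ij}g_{ij}n_in_j ,
$$

together with $\mathbf J=\sum_i\mathbf j_i$, $\mathsf T=\sum_i\mathsf T_i$, $K=\operatorname{tr}\mathsf T$, $\rho=\sum_im_in_i$ and $\sigma=\sum_in_i/m_i$. Equation (1) gives

$$
m_i\partial_tn_i+\nabla\cdot\mathbf j_i=0,\qquad
\partial_t\mathbf j_i+\nabla\cdot\mathsf T_i-\frac{h^2}{4m_i}\nabla\Delta n_i=-n_i\nabla\Phi_i ,
\tag{3}
$$

where $\Phi_i$ is the total potential in Eq. (1). In the sum over species, the mean-field forces combine into a pressure gradient:

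$$
\partial_t\mathbf J+\nabla\cdot\mathsf T+\nabla P-\frac{h^2}{4}\nabla\Delta\sigma=-\rho\,\mathbf r-s\,n_{\rm A}\nabla V .
\tag{4}
$$

The energies without and with the paddle are

$$
\mathcal E=\int\Big(\frac K2+\frac{\rho r^2}{2}+P\Big),\qquad E=\mathcal E+s\int Vn_{\rm A}.
$$

Throughout, $C$ and $c$ denote positive constants that depend only on $f,\eta,\kappa,N_{\rm B}/N_{\rm A},\tau$ and $\Delta\tau$. Primed constants $C',c'$ may also depend on $h$ and $g_{ij}$. None of them depends on $V_0$ or $\Omega$.

## III. Transfer of angular momentum using the paddle potential

The total angular momentum per A atom is $L(t)=\int(xJ_y-yJ_x)$, counted positive in the sense of the paddle rotation. For $g_{\rm AB}=0$ it belongs entirely to species A. We use three measures of the transfer:

$$
L_{\max}=\max_t|L(t)|,\qquad \bar L=\frac1\tau\int_0^\tau L\,dt,\qquad L_f=L(t_f).
$$

Since $L$ is conserved after $t_f$, the retained value $L_f$ is also the long-time average.

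### A. Frequency response

**Result 1.** *For all couplings and mass ratios, the following hold.*

*(a) For both profiles, $L(t)\ge0$ when $0\le t\le\tau$, and*

$$
L_{\max}\le C\min\Big\{R\sqrt{1+E_0}+R^2\Omega,\ \frac{1+E_0+V_0}{\Omega}\Big\}.
\tag{5}
$$

*(b) For a finite paddle there is a threshold $v_0$, independent of $V_0$ and $\Omega$, such that whenever $\min(\Omega,\sqrt{V_0})\ge v_0$,*

$$
c'\min\Big(\Omega,\frac{V_0}{\Omega}\Big)\le\bar L\le L_{\max}\le C'\min\Big(\Omega,\frac{V_0}{\Omega}\Big).
\tag{6}
$$

The two branches have a simple interpretation. A slow paddle reflects atoms and gives them velocities of order $\Omega$. A fast paddle passes through them and can supply only an energy of order $V_0$.

### B. Retained angular momentum

Let $\bar V(r)$ be the angular average of $V$. Two overlaps with the initial density enter:

$$
w=\frac1{V_0}\int\bar Vn_{\rm A}(0),\qquad W=\int\big[\bar V-V(0)\big]n_{\rm A}(0).
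\tag{7}
$$

Clearly $w\le1$ and $wV_0-E_0\le W\le wV_0$. Appendix B shows that $W>0$.

**Result 2.** *Suppose that $g_{\rm AB}=0$, or that*

$$
\kappa+\kappa^{-1}<6,\qquad\text{that is,}\qquad 3-2\sqrt2<\kappa<3+2\sqrt2 .
\tag{8}
$$

*Set $b=1+g_{\rm AB}/h^2$ and $\varepsilon=bV_0/\Omega$. Then, for both profiles and all $V_0\ge2$ and $\Omega>0$,*

$$
|\Omega L_f-W|\le C\varepsilon\big(\sqrt{1+E_0+W}+\varepsilon\big).
\tag{9}
$$

The Cs–Rb and Rb–Rb mixtures of Ref. [4] satisfy Eq. (8). For the single-paddle parameters of that work, therefore,

$$
L_f=\frac W\Omega+O(\Omega^{-2})\qquad(\Omega\to\infty).
\tag{10}
$$

The tail is algebraic, so a skewed normal fit cannot continue to arbitrarily high frequency. The coefficient $W$ is independent of the stirring and ramp times.

### C. Optimal paddle frequency

We now fix the trap, the atom numbers and the couplings, and hence the sound velocities of the mixture. We then let $V_0$ grow. Appendix B shows that

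$$
\begin{aligned}
&\text{finite paddle:}&&E_0\le C',&&w\ge c',\\
&\text{Gaussian paddle:}&&E_0=O(\ln V_0),&&w\ge V_0^{-\eta^2-o(1)} .
\end{aligned}
\tag{11}
$$

For a given measure of the transfer, let $L_{\rm opt}$ be its supremum over $\Omega$. Let $\Omega_{\rm opt}$ be any frequency at which it reaches at least $L_{\rm opt}/2$.

**Result 3.** *As $V_0\to\infty$, the following hold.*

*(a) For a finite paddle,*

$$
c'\sqrt{V_0}\le\Omega_{\rm opt}\le C'\sqrt{V_0},\qquad c'\sqrt{V_0}\le L_{\rm opt}\le C'\sqrt{V_0}.
\tag{12}
$$

*This holds for $\bar L$ and $L_{\max}$ at every mass ratio, and for $L_f$ under the hypothesis of Result 2.*

*(b) For a Gaussian paddle with $\eta^2<1/3$, under the hypothesis of Result 2, both $L_f$ and $L_{\max}$ satisfy*

$$
\Big|\frac{\ln\Omega_{\rm opt}}{\ln V_0}-\frac12\Big|\le\frac{3\eta^2}{2}+o(1),\qquad
V_0^{(1-3\eta^2)/2-o(1)}\le L_{\rm opt}\le V_0^{1/2+o(1)} .
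\tag{13}
$$

*(c) At any fixed tip velocity, in particular at either sound velocity, $L_{\max}=O(1)$ for a finite paddle and $L_{\max}=O(\ln V_0)$ for a Gaussian paddle.*

To derive these statements, take $\Omega=\Lambda b\sqrt{V_0/w}$ in Eq. (9), so that $\varepsilon=\sqrt{wV_0}/\Lambda$. By Eq. (11), $1+E_0=o(wV_0)$. For a sufficiently large fixed $\Lambda$, the right side of Eq. (9) is at most $wV_0/4$, while $W\ge3wV_0/4$. Hence

$$
L_{\rm opt}\ge c'w^{3/2}\sqrt{V_0}
\tag{14}
$$

for $L_f$, and therefore also for $L_{\max}$. For a finite paddle, Eq. (6) at $\Omega=\sqrt{V_0}$ gives the same bound for $\bar L$ and $L_{\max}$ at any mass ratio.

The right side of Eq. (14) is much larger than $R\sqrt{1+E_0}$. Comparison with the two bounds in Eq. (5) then gives

$$
c'\frac{w^{3/2}\sqrt{V_0}}{R^2}\le\Omega_{\rm opt}\le C'\frac{\sqrt{V_0}}{w^{3/2}},\qquad L_{\rm opt}\le CR\sqrt{V_0}.
$$

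Inserting Eq. (11) proves (a) and (b). Part (c) is the first bound in Eq. (5).

In physical units, Eq. (12) says that the optimal tip velocity $a\omega_p$ scales as $\sqrt{V_0/m_{\rm A}}$. The optimal Mach number thus diverges with the paddle height, and sonic stirring delivers a vanishing fraction of the attainable angular momentum. For the value $\eta=0.05$ of Ref. [4], the margin $3\eta^2/2$ in Eq. (13) is $0.00375$.

## IV. Energy estimates

Write $\langle r\rangle=\sqrt{1+r^2}$ and

$$
\mathcal E_*=1+\max_{0\le t\le t_f}\mathcal E(t).
$$

We repeatedly use the Cauchy–Schwarz bounds $|\mathbf j_{\rm A}|^2\le n_{\rm A}K$ and $\int(|\mathbf J|+\rho r)\le C\sqrt{\mathcal E}$.

### A. Work and torque

Equation (4) gives the torque $\dot L=-s\int n_{\rm A}\partial_\theta V$. Since $\partial_tV=-\Omega\,\partial_\theta V$, we have $\dot E=\Omega\dot L+\dot s\int Vn_{\rm A}$. The initial state carries no current, so

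$$
\Omega L(t)=E(t)-E_0+\int_0^t|\dot s|\int Vn_{\rm A}\,dt' .
\tag{15}
$$

For $t\le\tau$ the last term vanishes. Rotating the paddle does not change the ground-state energy, so $E(t)\ge E_0$ and $L(t)\ge0$. At all times, Eq. (15) implies

$$
\mathcal E(t)-E_0\le\Omega L(t)\le\mathcal E(t)-E_0+V_0 .
\tag{16}
$$

### B. Local energy near the paddle

The paddle pushes atoms outward, because

$$
D\equiv-\mathbf r\cdot\nabla V=2V_0q|f'(q)|\ge0 .
$$

From $r^2\le q$ and $|\nabla q|^2\le4q/\eta^2$ we obtain

$$
|\partial_\theta V|\le r|\nabla V|\le\frac D\eta,\qquad
|\nabla V|^2\le\frac{2}{\eta^2}V_0|f'(q)|D\le\frac{CV_0D}{\langle r\rangle^4}.
\tag{17}
$$

Multiply Eq. (4) by $\mathbf u=\mathbf r/\langle r\rangle$ and integrate:

$$
\frac d{dt}\int\mathbf u\cdot\mathbf J=\int\Big[\nabla\mathbf u:\mathsf T+P\,\nabla\cdot\mathbf u+\frac{s\,n_{\rm A}D}{\langle r\rangle}\Big]-\int\Big[\frac{h^2}4\sigma\,\Delta(\nabla\cdot\mathbf u)+\frac{\rho r^2}{\langle r\rangle}\Big].
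$$

The eigenvalues of the symmetric matrix $\nabla\mathbf u$ are $\langle r\rangle^{-1}$ and $\langle r\rangle^{-3}$, and $\mathsf T$ is positive semidefinite. The function $\Delta(\nabla\cdot\mathbf u)$ is bounded, so the last integral is at most $C\sqrt{\mathcal E_*}$. Hence the nondecreasing quantity

$$
Q(t)=\int_0^tdt'\int\Big[\frac{K+P}{\langle r\rangle^3}+\frac{s\,n_{\rm A}D}{\langle r\rangle}\Big]
$$

satisfies

$$
Q(t)\le C\sqrt{\mathcal E(t)}+Ct\sqrt{\mathcal E_*},\qquad Q(t_f)\le C\sqrt{\mathcal E_*}.
\tag{18}
$$

The paddle term has a favorable sign. This is why the constants contain neither $V_0$ nor $\Omega$.

### C. Derivation of Result 1

*Upper bounds.* By Eq. (17), $|\dot L|\le\eta^{-1}s\int n_{\rm A}D$. For $r\le R$ we use $D\le\sqrt2RD/\langle r\rangle$. For $r>R$, $D$ vanishes for a finite paddle, and $D\le CV_0e^{-R^2/2}=C$ for a Gaussian one. Thus

$$
|L(t)|\le CR\,Q(t)+C\le CR\sqrt{\mathcal E_*},
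\tag{19}
$$

and the additive constant is absent for a finite paddle. Equation (16) then gives $\mathcal E_*\le1+E_0+CR\Omega\sqrt{\mathcal E_*}$, so that $\sqrt{\mathcal E_*}\le\sqrt{1+E_0}+CR\Omega$. Substituting into Eq. (19) proves the first bound in Eq. (5).

For the second bound we use $\dot{\mathcal E}=-s\int\nabla V\cdot\mathbf j_{\rm A}$. By Eq. (17),

$$
|\nabla V||\mathbf j_{\rm A}|\le C\sqrt{V_0}\,\Big(\frac{n_{\rm A}D}{\langle r\rangle}\Big)^{1/2}\Big(\frac K{\langle r\rangle^3}\Big)^{1/2},
$$

and therefore

$$
\mathcal E(t)\le E_0+C\sqrt{V_0}\,Q(t).
\tag{20}
$$

With Eq. (18), this yields $\mathcal E_*\le C(1+E_0+V_0)$. Equation (16) completes the proof of part (a). The upper bound in part (b) follows because $E_0\le C'$.

*Lower bound.* Let the paddle be finite, and put $v=\min(\Omega,\sqrt{V_0})\ge v_0$. Equations (16), (19) and (20) combine to give

$$
\mathcal E(t)\le E_0+Cv\,Q(t),\qquad\mathcal E_*\le C'v^2 .
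\tag{21}
$$

Choose $t_1\in[\pi/v,2\pi/v]$ to be an integer multiple of the half-turn time $\pi/\Omega$. For large $v_0$ we have $t_1<\tau$. We claim that $Q(t_1)>\delta v$ for a small $\delta>0$ independent of $V_0$ and $\Omega$.

Suppose otherwise. Then $\mathcal E\le E_0+C\delta v^2$ on $[0,t_1]$. For any Lipschitz function $F$ and $t\le t_1$, the continuity equation gives

$$
\Big|\int F\,[n_{\rm A}(t)-n_{\rm A}(0)]\Big|\le t_1\|\nabla F\|_\infty\sup_{t'\le t_1}\int|\mathbf j_{\rm A}|\le C\|\nabla F\|_\infty\sqrt{\delta+E_0/v^2}.
$$

At each $t$, apply this with $F=D(t)/\langle r\rangle$, for which $\|\nabla F\|_\infty\le CV_0$. The time average of $D$ over $[0,t_1]$ equals its angular average $\bar D$. Hence

$$
Q(t_1)\ge t_1V_0\Big[w_1-C\sqrt{\delta+E_0/v^2}\Big],\qquad
w_1=\frac1{V_0}\int\frac{\bar D\,n_{\rm A}(0)}{\langle r\rangle}.
$$

Appendix B shows that $w_1\ge c'$. For small $\delta$ and large $v_0$ we obtain $Q(t_1)\ge\pi w_1v/2>\delta v$, a contradiction. This proves the claim.

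Since $Q$ is nondecreasing, Eqs. (18) and (21) now give

$$
C\sqrt{\mathcal E(t)}\ge\delta v-C'tv\qquad(t\ge t_1).
$$

There is therefore a time $t_0\in(0,\tau]$, independent of $V_0$ and $\Omega$, such that $\mathcal E(t)\ge c'v^2$ on $[t_1,t_0]$. Increase $v_0$ so that $t_1\le t_0/2$ and $E_0\le c'v^2/2$. Equation (16) gives $L(t)\ge c'v^2/(2\Omega)$ on this interval, and $L\ge0$ on the rest of $[0,\tau]$. Since $v^2/\Omega=\min(\Omega,V_0/\Omega)$, Eq. (6) follows.

### D. Derivation of Result 2

Let $\tilde V=V-\bar V$, and define

$$
U(r,\theta,t)=\frac1{2\pi}\int_0^{2\pi}(\alpha-\pi)V(r,\theta+\alpha,t)\,d\alpha .
$$

Integration by parts gives $\partial_\theta U=\tilde V$, so $\partial_tU=-\Omega\tilde V$. The function $U$ is a superposition of rotated copies of $V$, and is therefore smooth and even in $\mathbf r$. Consequently

$$
|\nabla U|\le\frac{CV_0r}{\langle r\rangle^6},\qquad|\nabla^kU|\le\frac{CV_0}{\langle r\rangle^6}\quad(0\le k\le4).
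\tag{22}
$$

Introduce the energy in the averaged paddle and a correction to it:

$$
H=\mathcal E+s\int\bar Vn_{\rm A},\qquad I=\int\nabla U\cdot\mathbf j_{\rm A}.
$$

Then $H(0)=E_0+W$ and $|I|\le CV_0\sqrt{\mathcal E_*}$. Their time derivatives are

$$
\dot H=-s\int\nabla\tilde V\cdot\mathbf j_{\rm A}+\dot s\int\bar Vn_{\rm A},\qquad
\dot I=-\Omega\int\nabla\tilde V\cdot\mathbf j_{\rm A}+Z,
$$

where $Z=\int\nabla U\cdot\partial_t\mathbf j_{\rm A}$. Eliminating the common term gives the exact identity

$$
\dot H=\frac s\Omega(\dot I-Z)+\dot s\int\bar Vn_{\rm A}.
\tag{23}
$$

From Eq. (3), with $\nabla^2U$ denoting the Hessian,

$$
Z=\int\Big[\nabla^2U:\mathsf T_{\rm A}+\frac{g_{\rm AA}}2n_{\rm A}^2\Delta U-s\,n_{\rm A}\nabla U\cdot\nabla V-\frac{h^2}4n_{\rm A}\Delta^2U-n_{\rm A}\mathbf r\cdot\nabla U\Big]-g_{\rm AB}\int n_{\rm A}\nabla U\cdot\nabla n_{\rm B}.
$$

By Eqs. (17) and (22), the absolute values of the first three terms have space-time integral at most $CV_0Q(t_f)$. The next two contribute at most $CV_0$. The last term is the interspecies force, and Appendix A proves under condition (8) that

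$$
\int_0^{t_f}\Big|\int n_{\rm A}\nabla U\cdot\nabla n_{\rm B}\Big|\,dt\le\frac{CV_0}{h^2}\sqrt{\mathcal E_*}.
\tag{24}
$$

Altogether, $\int_0^{t_f}|Z|\,dt\le CbV_0\sqrt{\mathcal E_*}$.

We integrate Eq. (23), treating $s\dot I$ by parts:

$$
H(t)=E_0+W-\int_0^t|\dot s|\int\bar Vn_{\rm A}\,dt'+O\big(\varepsilon\sqrt{\mathcal E_*}\big).
\tag{25}
$$

Since $\mathcal E\le H$ and $\bar V\ge0$, this implies

$$
\sqrt{\mathcal E_*}\le\sqrt{1+E_0+W}+C\varepsilon .
\tag{26}
$$

At $t=t_f$ we have $H=E$. Equations (15) and (25) therefore give

$$
\Omega L_f=W+\frac1{\Delta\tau}\int_\tau^{t_f}dt\int\tilde Vn_{\rm A}+O\big(\varepsilon\sqrt{\mathcal E_*}\big).
$$

The continuity equation yields $\Omega\int\tilde Vn_{\rm A}=I-\frac d{dt}\int Un_{\rm A}$. The ramp term is thus also $O(\varepsilon\sqrt{\mathcal E_*})$. Inserting Eq. (26) proves Eq. (9).

## V. Conclusions

We have determined how the angular momentum transferred by a strong paddle scales with its frequency and height in the nonlinear binary GP model. The optimum is set by the velocity $\sqrt{V_0/m_{\rm A}}$, and it moves arbitrarily far above the sound velocities as the paddle is raised. Beyond the optimum, the retained angular momentum approaches $W/\Omega$, which can be computed from the initial density alone. Repeating the frequency scan of Ref. [4] at several heights would test these laws directly.

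The results have definite limits.

- The constants are not optimized. We do not locate the peak at $V_0=10\mu_{\rm A}$, and our bounds do not conflict with the peak observed there.
- The matching lower bound along the whole rising branch is proved for $\bar L$ and $L_{\max}$ with finite paddles, but not for $L_f$.
- We control the total angular momentum. We do not determine its division between the species, or between vortices and fast ejected atoms, and we make no claim about energy spectra.

Natural next steps are to find the prefactor of the optimal velocity and to remove condition (8). Two paddles would need a further idea, since their combined force is not everywhere directed outward.

## Appendix A: Interspecies force

We prove Eq. (24) with the projection method of Ref. [15]. Two changes are needed. Unequal masses require a new positivity argument. We also localize to annuli, because Eq. (18) controls $r|\nabla V|$ rather than $|\nabla V|$ near the origin.

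**Localization.** Fix a smooth function $0\le\chi_1\le1$ that equals 1 on $1/2\le r\le2$ and is supported in $1/4\le r\le4$. For $\ell\in2^{\mathbb Z}$, put $\chi(\mathbf r)=\chi_1(\mathbf r/\ell)$, and let $\mathcal A_\ell$ be the annulus $\ell/4\le r\le4\ell$. The functions $\phi_i=\chi\psi_i$ obey the Schrödinger equation with the same potentials $\Phi_i$ and the added source

$$
S_i=\frac{h^2}{2m_i}\big(2\nabla\chi\cdot\nabla\psi_i+\psi_i\Delta\chi\big).
$$

Fix a unit vector $\mathbf e$. Let $\mathcal RF(z)$ be the integral of $F$ along the line $\mathbf r\cdot\mathbf e=z$. A prime on a function of $z$ denotes $\partial_z$. Set

$$
\nu_i=\mathcal R|\phi_i|^2,\qquad p_i=\mathcal R(\chi^2\mathbf j_i\cdot\mathbf e),\qquad\varrho=\sum_im_i\nu_i,\qquad p=\sum_ip_i,
$$

$$
\Pi=\sum_i\frac{h^2}{m_i}\Big[\mathcal R|\partial_{\mathbf e}\phi_i|^2-\frac{\nu_i''}4\Big]+\mathcal R(\chi^2P).
$$

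The projected balance laws are

$$
\partial_t\varrho+p'=\mathcal RG_0,\qquad\partial_tp+\Pi'=\mathcal RG_1-(\mathcal RG_2)',
$$

with

$$
G_0=\frac2h\sum_im_i\,\mathrm{Im}(\phi_i^*S_i),\qquad G_2=\sum_i\mathrm{Re}(\phi_i^*S_i),
$$

$$
G_1=\mathbf e\cdot\Big[2\sum_i\mathrm{Re}(S_i^*\nabla\phi_i)+P\nabla(\chi^2)-\chi^2(\rho\,\mathbf r+s\,n_{\rm A}\nabla V)\Big].
$$

Consider

$$
M=\iint\operatorname{sgn}(z-y)\,p(z)\varrho(y)\,dz\,dy,\qquad|M|\le C\sqrt{\mathcal E_*}.
$$

Differentiating and integrating by parts gives

$$
\Big|\dot M-2\int(\varrho\Pi-p^2)\,dz\Big|\le\|p\|_1\|G_0\|_1+\|\varrho\|_1\|G_1\|_1+2\|\varrho\|_\infty\|G_2\|_1 .
\tag{A1}
$$

**Positivity.** We have $\mathcal R(\phi_i^*\partial_{\mathbf e}\phi_i)=\nu_i'/2+\mathrm ip_i/h$. The Cauchy–Schwarz inequality, first along each line and then over species, gives

$$
h^2\mathcal R|\partial_{\mathbf e}\phi_i|^2\ge\frac{h^2\nu_i'^2/4+p_i^2}{\nu_i},\qquad\varrho\sum_i\frac{p_i^2}{m_i\nu_i}\ge p^2 .
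$$

Where $\nu_i=0$, both $\nu_i'$ and $p_i$ vanish, and the quotients with denominator $\nu_i$ are omitted. Dropping $P\ge0$ and integrating $\varrho\nu_i''$ by parts, we find

$$
\int(\varrho\Pi-p^2)\ge\frac{h^2}4\int\Big[2\nu_{\rm A}'^2+2\nu_{\rm B}'^2+\kappa\frac{\nu_{\rm B}}{\nu_{\rm A}}\nu_{\rm A}'^2+\frac1\kappa\frac{\nu_{\rm A}}{\nu_{\rm B}}\nu_{\rm B}'^2+\Big(\kappa+\frac1\kappa\Big)\nu_{\rm A}'\nu_{\rm B}'\Big].
$$

The third and fourth terms add up to at least $2|\nu_{\rm A}'\nu_{\rm B}'|$. Therefore

$$
\int(\varrho\Pi-p^2)\ge\frac{h^2}8\Big(6-\kappa-\frac1\kappa\Big)\int\big(\nu_{\rm A}'^2+\nu_{\rm B}'^2\big).
\tag{A2}
$$

This is the only place where condition (8) enters.

Define $\|F\|_{1/2}^2=(2\pi)^{-2}\int|\mathbf k||\hat F|^2d^2k$. By the projection-slice and Plancherel theorems, the integral of $\int\nu_i'^2dz$ over all directions $\mathbf e$ equals $4\pi\|\chi^2n_i\|_{1/2}^2$.

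**Error terms.** Let $n=n_{\rm A}+n_{\rm B}$, $N_\ell=\int_{\mathcal A_\ell}n$ and $K_\ell=\int_{\mathcal A_\ell}K$. Write $\|\cdot\|$ for the $L^2$ norm over both species. Then

$$
\|p\|_1\le Ch\|\phi\|\|\nabla\phi\|,\qquad\|\varrho\|_\infty\le\|\varrho'\|_1\le C\|\phi\|\|\nabla\phi\|,
$$

$$
\|\nabla\phi\|+\frac\ell{h^2}\|S\|\le C\Big(\frac{\sqrt{K_\ell}}h+\frac{\sqrt{N_\ell}}\ell\Big).
$$

Every term on the right of Eq. (A1) that contains $S$ is thus bounded by

$$
C\|\phi\|^2\|\nabla\phi\|\|S\|\le\frac C\ell N_\ell\Big(K_\ell+\frac{h^2N_\ell}{\ell^2}\Big)\le\frac C\ell\int_{\mathcal A_\ell}(K+h^2n^2).
$$

The last step uses $N_\ell\le C$ and $N_\ell^2\le C\ell^2\int_{\mathcal A_\ell}n^2$. For the remaining terms of $G_1$ we use $|\nabla\chi|\le C/\ell$ and, from Eq. (17), $|\nabla V|\le CD/\ell$ on $\mathcal A_\ell$. Integrating Eqs. (A1) and (A2) over time and direction gives

$$
h^2\int_0^{t_f}\sum_i\|\chi^2n_i\|_{1/2}^2\,dt\le C\sqrt{\mathcal E_*}+\frac C\ell\int_0^{t_f}dt\int_{\mathcal A_\ell}\big(K+P+s\,n_{\rm A}D+r^2n+h^2n^2\big).
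\tag{A3}
$$

**Summation.** Multiply Eq. (A3) by $\ell\langle\ell\rangle^{-6}$ and sum over $\ell$. These weights are summable, and the annuli have bounded overlap. The terms containing $K$, $P$, $D$ and $r^2n$ contribute at most $C[Q(t_f)+1]$.

For the remaining term, apply Ladyzhenskaya's inequality $\|F\|_4^4\le C\|F\|_2^2\|\nabla F\|_2^2$ to $F=\langle r\rangle^{-3/2}\psi_i$:

$$
h^2\int\frac{n^2}{\langle r\rangle^6}\le C\Big(1+\int\frac K{\langle r\rangle^3}\Big).
$$

Equation (18) now yields

$$
\sum_\ell\frac\ell{\langle\ell\rangle^6}\int_0^{t_f}\sum_i\|\chi^2n_i\|_{1/2}^2\,dt\le\frac C{h^2}\sqrt{\mathcal E_*}.
\tag{A4}
$$

Take a smooth dyadic partition of unity $\zeta_\ell$, with $\zeta_\ell$ supported in $\ell/2\le r\le2\ell$, and put $\mathbf B=\zeta_\ell\nabla U$. By Eq. (22),

$$
\beta\equiv\|\mathbf B\|_\infty+\ell\|\nabla\mathbf B\|_\infty\le CV_0\,\ell\langle\ell\rangle^{-6}.
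$$

For $F$ supported in $\mathcal A_\ell$, we have $\|\mathbf BF\|_{1/2}\le C\beta\|F\|_{1/2}$. Indeed, $\|F\|_{1/2}^2$ is a constant multiple of $\iint|F(\mathbf x)-F(\mathbf y)|^2/|\mathbf x-\mathbf y|^3$. Splitting the difference of the product gives

$$
\|\mathbf BF\|_{1/2}^2\le C\beta^2\big(\|F\|_{1/2}^2+\ell^{-1}\|F\|_2^2\big),
$$

and the Hölder and Sobolev inequalities give $\|F\|_2^2\le C\ell\|F\|_4^2\le C\ell\|F\|_{1/2}^2$.

Since $\chi=1$ on the support of $\zeta_\ell$, Plancherel's theorem gives

$$
\Big|\int\zeta_\ell\,n_{\rm A}\nabla U\cdot\nabla n_{\rm B}\Big|\le\|\mathbf B\chi^2n_{\rm A}\|_{1/2}\|\chi^2n_{\rm B}\|_{1/2}\le\frac{CV_0\,\ell}{\langle\ell\rangle^6}\sum_i\|\chi^2n_i\|_{1/2}^2 .
$$

Summing over $\ell$, integrating in time and using Eq. (A4) proves Eq. (24).

## Appendix B: Initial state

**Positivity of $W$.** Let $V_\alpha$ be the initial paddle rotated by an angle $\alpha$. The initial state has energy at least $E_0$ in the potential $V_\alpha$, so $\int(V_\alpha-V)n_{\rm A}(0)\ge0$. The average of this quantity over $\alpha$ is $W$.

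If $W=0$, the initial state is a ground state for every $V_\alpha$. Subtracting the stationary GP equations and using $\psi_{\rm A}>0$ shows that $V_\alpha-V$ is constant in space. It then vanishes, because it decays at infinity. This is impossible for all $\alpha$ when $\eta<1$, so $W>0$.

**Finite paddle.** Let $E_\infty$ be the minimum of $\mathcal E$ over normalized states with $\psi_{\rm A}=0$ in the ellipse $q\le1$. Then $E_0\le E_\infty$ for every $V_0$.

Along any sequence $V_0\to\infty$, the ground states are therefore bounded in the energy space. A subsequence converges weakly in that space and strongly in $L^2$. The limit has $\psi_{\rm A}=0$ in the ellipse, because $\int f(q)n_{\rm A}\le E_\infty/V_0$. By lower semicontinuity, it is a minimizer of the exterior problem.

The exterior is connected, so the strong maximum principle makes the limiting $\psi_{\rm A}$ positive there. The functions $\bar V/V_0$ and $\bar D/V_0$ are bounded, independent of $V_0$, and positive on the nonempty open set $\{r<1,\ q>1\}$. Hence $w$ and $w_1$ have positive limits along the subsequence. The original sequence was arbitrary, so $w,w_1\ge c'$ for large $V_0$.

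**Gaussian paddle.** As a trial state, take a fixed $\psi_{\rm B}$ and a fixed bump $\psi_{\rm A}$ of radius 1, translated to $(0,\eta\sqrt{\ln V_0}+1)$. On its support $V\le1$. Consequently

$$
\int r^2n_{\rm A}(0)\le2E_0\le[1+o(1)]\,\eta^2\ln V_0 .
$$

The ratio $\bar V/V_0$ is the angular average of $\exp[-r^2(\cos^2\theta+\eta^{-2}\sin^2\theta)]$. It is convex and decreasing as a function of $r^2$. Restricting the average to $|\theta|\le\eta/(1+r)$ shows that it is at least $c\,e^{-r^2}/(1+r)$. Jensen's inequality now gives

$$
w\ge\frac{\bar V(\sqrt{2E_0})}{V_0}\ge V_0^{-\eta^2-o(1)},
$$

which completes the proof of Eq. (11).
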